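\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bw}{\bar\omega}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title[Cliques in inhomogeneous random graphs]{Orders of growth and half-optimal cliques in inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
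\maketitle

\begin{abstract}
A graphon $W$ defines an inhomogeneous random graph $\GG(n,W)$. Dole\v{z}al, Hladk\'y, and M\'ath\'e found its clique number in the logarithmic range. McKinley gave sufficient conditions for polynomial growth and asked for a general characterization. We show that for every graphon, with no continuity assumption, the clique number is $\Theta(n^{r/(r+1)})$ if and only if the least density of non-edges on a set of measure at least $s$ is $\Theta(s^r)$. We also give an explicit variational formula that determines the clique number within a factor of two. It applies to every H\"older continuous graphon that is positive or reaches 1 on the diagonal, however irregularly the clique number grows. The lower bound is attained by a greedy algorithm that knows $W$ and the sampled points. Thus the factor of two lost by the greedy algorithm in the Erd\H{o}s--R\'enyi graph is the worst case over all of these models.
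\end{abstract}

\section{Introduction}

Two facts about cliques in the Erd\H{o}s--R\'enyi random graph $G_{n,p}$ have been known since the 1970s. The first, due to Grimmett and McDiarmid \cite{GM} and Matula \cite{Ma}, is that for fixed $p\in(0,1)$ the clique number satisfies
\[
\omega(G_{n,p})=(1+o(1))\frac{2\log n}{\log(1/p)}
\]
asymptotically almost surely (a.a.s.). The second is that the greedy algorithm finds a clique of half this size. Karp \cite{Ka} asked whether a polynomial-time algorithm can do better by a constant factor. This paper is about what becomes of these two facts when the edge probabilities are unequal.

Let $(\Omega,\lambda)$ be an atomless standard probability space. A \emph{graphon} is a symmetric measurable function $W\colon\Omega^2\to[0,1]$. The random graph $\GG(n,W)$ of Lov\'asz and Szegedy \cite{LS} has vertex set $[n]$. Each vertex $i$ receives an independent position $x_i$ with law $\lambda$, and then each pair $ij$ becomes an edge independently with probability $W(x_i,x_j)$. We write
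\[
V=\log(1/W)\qquad\text{and}\qquad \bw(n)=\Ex\,\omega(\GG(n,W)).
\]
The logarithmic range is well understood.

\begin{theorem}[Dole\v{z}al, Hladk\'y, and M\'ath\'e \cite{DHM}]\label{thm:DHM}
For every graphon, a.a.s.\ $\omega(\GG(n,W))=(1+o(1))\bw(n)$. Suppose further that $W$ is bounded away from $0$, and define $\kappa(W)$ by
\[
\frac{2}{\kappa(W)}=\inf_h\iint V(x,y)h(x)h(y)\,d\lambda^2,
\]
where $h$ ranges over probability densities. If $\kappa(W)<\infty$, then a.a.s.\ $\omega(\GG(n,W))=(1+o(1))\kappa(W)\log n$.
\end{theorem}

The same authors showed that in general the clique number can oscillate between almost constant and almost linear. McKinley \cite{Mc} studied graphons on $[0,1]^2$ that reach 1 on the diagonal. She found the order $\Theta(n^{r/(r+1)})$ for $W=(1-x^r)(1-y^r)$, gave conditions on derivatives leading to the order $\Theta(\sqrt n)$ when $W=1$ at finitely many diagonal points, and proved lower bounds under H\"older conditions. Her central question was how to characterize the clique number of a well-behaved graphon in general. She also asked about other probability spaces, about graphons equal to 1 at infinitely many points, and about algorithms for finding large cliques.

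For polynomial growth, the question has an answer that requires no good behavior at all. For a set $A$ of positive measure and for $s\in(0,1]$, put
\[
\rho(A)=\frac1{\lambda(A)^2}\iint_{A\times A}(1-W)\,d\lambda^2,
\qquad
\rho_W(s)=\inf\{\rho(A):\lambda(A)\ge s\}.
\]

\begin{restatable}{theorem}{PowerLaw}\label{thm:power}
Let $W$ be any graphon and let $r>0$.
\begin{enumerate}[(i)]
\item The clique number of $\GG(n,W)$ is a.a.s.\ $O(n^{r/(r+1)})$ if and only if $\rho_W(s)\ge cs^r$ for some $c>0$ and all $s$.
\item It is a.a.s.\ $\Theta(n^{r/(r+1)})$ if and only if $\rho_W(s)=\Theta(s^r)$ as $s\to0$.
\end{enumerate}
\end{restatable}

For example, the clique number of a smooth graphon on $[0,1]^2$ has order $n^{r/(r+1)}$ whenever the largest order of vanishing $r$ of $1-W$ on the diagonal is positive and finite (Corollary~\ref{cor:smooth}). The two examples whose orders were left open in \cite{Mc} have orders $n^{1/2}$ and $n^{2/3}$.

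Theorem~\ref{thm:power} follows from an inequality valid for all $W$ and $n$. Applying Tur\'an's theorem to the vertices that fall in the best fixed set gives the lower bound $\bw(n)\ge T_W(n)$, where for real $t>0$,
\[
T_W(t)=\sup_A\frac{t\lambda(A)}{1+t\lambda(A)\rho(A)}.
\]
We say that a positive function $g$ \emph{grows regularly} if there are $C,\alpha>0$ with $g(m)\le C(m/n)^\alpha g(n)$ for all integers $1\le m\le n$. Every function of order $n^\alpha(\log n)^\beta$ with $\alpha>0$ grows regularly.

\begin{restatable}{theorem}{Turan}\label{thm:turan}
Let $W$ be any graphon.
\begin{enumerate}[(i)]
\item For every $n$,
\[
T_W(n)\le\bw(n)\le 8\sum_{j\ge0}(j+1)\,T_W(n/2^j).
\]
\item For $n\ge3$, we have $\bw(n)\le C\,T_W(n)\log^2n/\log\log n$, with $C$ absolute.
\item If either $T_W$ or $\bw$ grows regularly, then $\bw(n)=\Theta(T_W(n))$. Moreover, for every $\eps>0$ there is a $K$ with the following property. For every $n$, there is a set $A$ with $n\lambda(A)\rho(A)\le K$ such that the vertices with positions in $A$ span a graph of expected clique number at least $(1-\eps)\bw(n)$.
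\end{enumerate}
\end{restatable}

The factor in (ii) is best possible (Proposition~\ref{prop:sharp}). Part (iii) says that almost nothing is lost by deciding in advance where to look for a clique, and that the complement of the graph has bounded average degree there.

Our second main result determines the clique number within a factor of two, and it allows irregular growth. Let $H(p)=-p\log p-(1-p)\log(1-p)$.

\begin{definition}
A measurable function $f\colon\Omega\to[0,1]$ is \emph{admissible} for $n$ if, for every measurable $B\subseteq\Omega$,
\begin{equation}\label{eq:adm}
\frac n2\iint_{B\times B}V(x,y)f(x)f(y)\,d\lambda^2\le\int_BH(f)\,d\lambda .
\end{equation}
We set $\Phi_W(n)=\sup\{n\int f\,d\lambda: f\text{ is admissible for }n\}$.
\end{definition}

Here $f(x)$ represents the proportion of vertices at $x$ that belong to a clique. Condition \eqref{eq:adm} is the first moment condition for the part of that clique lying in $B$.

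A \emph{one-pass algorithm} knows $W$ and the positions, and may use randomness. It fixes an order of the vertices before seeing any edge, and visits them in that order while maintaining a clique. At each vertex it learns whether that vertex is adjacent to the whole current clique, and decides once and for all whether to add it.

\begin{restatable}{theorem}{Half}\label{thm:half}
Suppose that one of the following holds.
\begin{enumerate}[(a)]
\item $\Omega=[0,1]^d$, and $W$ is H\"older continuous and equal to $1$ at some point $(a,a)$.
\item $\Omega=[0,1]^d$, $W$ is continuous, and $\bw$ grows regularly.
\item $W$ is bounded away from $0$ and $\kappa(W)<\infty$.
\item $W$ depends on $n$ in any way, subject to $\sup(1-W)=o(1/\log^2n)$.
\end{enumerate}
Then a.a.s.
\[
\left(\tfrac12-o(1)\right)\Phi_W(n)\le\omega(\GG(n,W))\le(1+o(1))\Phi_W(n),
\]
and a one-pass algorithm a.a.s.\ finds a clique of size at least $(\frac12-o(1))\Phi_W(n)$.
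\end{restatable}

Cases (a) and (c) together include every positive H\"older graphon. After taking complements, case (d) includes independent sets in sparse stochastic block models with any number of blocks, whether the degrees are bounded or growing. No one-pass algorithm can improve on the fraction $\frac12$ for $W\equiv p$, since a vertex extends a clique of size $k$ with probability $p^k$. In this sense, inhomogeneity never makes the problem harder than it is in $G_{n,p}$. Some hypothesis on $W$ is needed for the formula, as Proposition~\ref{prop:sharp} shows.

We do not determine the leading constant in the polynomial range, which by Theorem~\ref{thm:turan}(iii) is a question about independent sets in graphs of bounded average degree. Also, our algorithm uses a table of priorities depending on $W$ and $n$, and we do not claim that this table can be computed quickly.

The upper bound in Theorem~\ref{thm:turan} uses the container argument of Kleitman and Winston \cite{KW}, applied at all scales as in \cite{KLRS}. Containers were applied to graphons in \cite{CKP}. The closest earlier result we know is due to Buci\'c, Fox, and Pham \cite{BFP}. In their work on the Erd\H{o}s--Hajnal conjecture, they showed that large cliques in random samples force large nearly complete sets, with a polylogarithmic loss. The exponent in Theorem~\ref{thm:power} could be extracted from their argument. What is new here is the removal of all logarithms, which gives the equivalence, together with parts (ii) and (iii) of Theorem~\ref{thm:turan}.

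The proof of Theorem~\ref{thm:half} also borrows several ideas. First moment conditions on all subsets appear for block models of large degree in \cite{MPST,IK}. Conditioning on a few coordinates to remove correlations goes back to \cite{Mo,RT}. A related entropy argument is combined with a guided greedy algorithm in \cite{JPPS}, to compute hard-core free energies. Our vertex order is a variant of the smallest-last order \cite{MB}, and rejecting available items at random is a standard device in online selection \cite{Al}. The step that produces the constant $\frac12$ is to give each position two places in the order.

Section~\ref{sec:prelim} collects some lemmas. We prove Theorems~\ref{thm:power} and~\ref{thm:turan} in Section~\ref{sec:order}, and Theorem~\ref{thm:half} in Section~\ref{sec:half}. Section~\ref{sec:examples} contains examples, and the appendix shows that Theorem~\ref{thm:turan}(ii) is sharp.

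\section{Preliminaries}\label{sec:prelim}

We write $G=\GG(n,W)$, $T=T_W$, and $\Phi=\Phi_W(n)$. The function $T$ is nondecreasing, $T(t)/t$ is nonincreasing, and $t/(1+t)\le T(t)\le t$. For a finite measure $\nu$, let $|\nu|$ be its mass and $\nu_B$ its restriction to $B$, and put
\[
\cE(\nu)=\iint(1-W)\,d\nu^2,\qquad \cV(\nu)=\iint V\,d\nu^2.
\]
If $\nu=nf\lambda$ with $0\le f\le1$, let $G(\nu)$ be obtained from $G$ by keeping each vertex $i$ independently with probability $f(x_i)$. For $f=1_A$ we write $G[A]$. The first lemma lets us pass between measures and sets.

\begin{lemma}\label{lem:sets}
For every $\nu\le n\lambda$ there are sets $A_m$ such that $n\lambda(A_m)\to|\nu|$, $\cE(n\lambda_{A_m})\to\cE(\nu)$, and $\Ex\,\omega(G[A_m])\to\Ex\,\omega(G(\nu))$. Also, for every $t>0$,
\begin{equation}\label{eq:T}
T(t)=\sup_{0\ne\nu\le t\lambda}\frac{|\nu|^2}{|\nu|+\cE(\nu)}.
\end{equation}
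\end{lemma}

\begin{proof}
Since $\lambda$ is atomless, any $f$ with $0\le f\le1$ is a weak-$*$ limit of indicators $1_{A_m}$. Testing against products of integrable functions shows that $1_{A_m}^{\otimes k}\to f^{\otimes k}$ weak-$*$ for each $k$. Each quantity in the statement is a finite sum of integrals of bounded functions against these tensor powers, so it converges. The same approximation gives \eqref{eq:T}.
\end{proof}

\begin{lemma}\label{lem:turan}
For every $n$, we have $\bw(n)\ge T(n)$.
\end{lemma}

\begin{proof}
Let $G[A]$ have $N$ vertices and $M$ non-edges. Tur\'an's theorem gives $\omega(G)\ge N^2/(N+2M)$. By Cauchy--Schwarz, $\bw(n)\ge(\Ex N)^2/\Ex(N+2M)$. Finally, $\Ex N=n\lambda(A)$ and $2\Ex M\le n^2\lambda(A)^2\rho(A)$.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $X=\omega(G(\nu))$. For $z,u>0$,
\[
\Ex z^X\le e^{(z-1)\Ex X},\qquad \Pr[|X-\Ex X|\ge u]\le2e^{-u^2/(2\Ex X+u)}.
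\]
\end{lemma}

\begin{proof}
By \cite[Theorem 6.12]{BLM}, both bounds hold for any nonnegative function $X$ of independent variables $\xi_1,\dots,\xi_n$ for which there are functions $X_i$, not depending on $\xi_i$, with $0\le X-X_i\le1$ and $\sum_i(X-X_i)\le X$. Let $\xi_i$ consist of $x_i$ and the uniform variables that decide whether $i$ is kept and whether it is joined to each $j<i$. Let $X_i$ be the clique number after deleting $i$. Then $X_i<X$ only if $i$ lies in every maximum clique.
\end{proof}

Finally, the entropy per chosen vertex is
\[
L(p)=\frac{H(p)}p=\log\frac1p+1-\sum_{j\ge1}\frac{p^j}{j(j+1)}.
\]
The series shows that for $0<p'\le p\le1$,
\begin{equation}\label{eq:L}
\log\tfrac1p\le L(p)\le\log\tfrac1p+1-\tfrac p2,\qquad L(p')\ge L(p)+\log\tfrac p{p'}.
\end{equation}
With $\mu=nf\lambda$, condition \eqref{eq:adm} reads $\frac12\cV(\mu_B)\le\int_BL(f)\,d\mu$. By \eqref{eq:L} and Jensen's inequality, an admissible $f$ therefore satisfies
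\begin{equation}\label{eq:crude}
\tfrac12\cV(\mu_B)\le\mu(B)\log(en)\qquad\text{whenever }\mu(B)\ge1.
\end{equation}
If $f$ is admissible, so is $f1_A$ for any $A$.

\section{The order of growth for an arbitrary graphon}\label{sec:order}

All of the upper bounds in this section come from one lemma. The idea is to remove the positions of largest non-degree, a little at a time. A clique either avoids the removed positions or lies in the neighborhood of one of them, and such a neighborhood has noticeably smaller mass.

Fix $n$, $z>1$, and $K\ge0$. For $0<u\le n$, define
\begin{align*}
\Delta(u)&=\max\bigl(K,\ \inf\{\cE(\nu)/u:\nu\le n\lambda,\ |\nu|=u\}\bigr),\\
S_K&=\sup\{\Ex\,\omega(G(\nu)):\nu\le n\lambda,\ \cE(\nu)\le K|\nu|\}.
\end{align*}
Scaling a measure down shows that $\Delta$ is nondecreasing. Let $\gamma(y)=\log(1+zy)/y$, with $\gamma(0)=z$. This function is decreasing, and $\gamma(y)\ge z/(1+zy)$.

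\begin{lemma}\label{lem:container}
We have $\displaystyle\bw(n)\log z\le(z-1)S_K+\int_0^n\gamma(\Delta(u))\,du$.
\end{lemma}

\begin{proof}
Let $\phi(s)=\int_0^s\gamma(\Delta(u))\,du$, and put $\phi(s)=zs$ for $s<0$. Then $\phi$ is increasing, concave, and $z$-Lipschitz. By concavity,
\begin{equation}\label{eq:super}
ze^{\phi(u-\Delta(u))}\le\frac{ze^{\phi(u)}}{1+z\Delta(u)}\le e^{\phi(u)}\gamma(\Delta(u)).
\end{equation}
Put $M_k(\nu)=\Ex z^{\min(k,\omega(G(\nu)))}$ and $M^*=e^{(z-1)S_K}$. We show by induction on $k$ that
\begin{equation}\label{eq:induct}
M_k(\nu)\le M^*e^{\phi(|\nu|)}\qquad\text{for all }\nu\le n\lambda.
\end{equation}
The lemma follows by taking $k=n$ and $\nu=n\lambda$, and applying Jensen's inequality. The case $k=0$ is clear.

For $\nu'\le\nu$, couple the graphs so that $G(\nu')\subseteq G(\nu)$. If their clique numbers differ, then a maximum clique of $G(\nu)$ contains a vertex $i$ outside $G(\nu')$. Given $x_i=x$, the neighborhood of $i$ in $G(\nu)$ is distributed as $G(W(x,\cdot)\nu)$ with vertex $i$ deleted. Summing over $i$ gives
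\begin{equation}\label{eq:rec}
M_k(\nu)\le M_k(\nu')+z\int M_{k-1}\bigl(W(x,\cdot)\nu\bigr)\,d(\nu-\nu')(x).
\end{equation}

Now fix $\nu\ne0$ and a large integer $m$, and let $h=|\nu|/m$. We construct measures $\nu=\nu_m\ge\nu_{m-1}\ge\cdots$ with $|\nu_j|=jh$. We stop as soon as $\cE(\nu_j)\le K|\nu_j|$, which happens at $j=0$ at the latest. At that point $M_k(\nu_j)\le M^*$ by Lemma~\ref{lem:conc}.

Suppose we have not stopped at $\nu_j$, and put $u=jh$. The function $x\mapsto\int(1-W(x,y))\,d\nu_j(y)$ takes values in $[0,u]$ and has $\nu_j$-average at least $\Delta(u)$. Hence it is at least $\Delta(u)-h$ on a set of $\nu_j$-measure at least $h$. Obtain $\nu_{j-1}$ by removing mass $h$ from this set. For each $x$ in the set, $W(x,\cdot)\nu_j$ has mass at most $u-\Delta(u)+h$. So \eqref{eq:rec}, the induction hypothesis, and \eqref{eq:super} give
\[
M_k(\nu_j)-M_k(\nu_{j-1})\le hM^*e^{zh}e^{\phi(u)}\gamma(\Delta(u))
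\le M^*e^{2zh}\bigl(e^{\phi(u)}-e^{\phi(u-h)}\bigr).
\]
Summing over $j$ yields $M_k(\nu)\le M^*\bigl(1+e^{2zh}(e^{\phi(|\nu|)}-1)\bigr)$. Letting $m\to\infty$ proves \eqref{eq:induct}.
\end{proof}

\Turan*

\begin{proof}
If $\Delta(u)<2^j$, then some $\nu\le n\lambda$ of mass $u$ has $\cE(\nu)\le2^ju$. Using $2^{-j}\nu$ in \eqref{eq:T} shows that $u\le2^{j+1}T(n/2^j)$. We split the integral in Lemma~\ref{lem:container} into the ranges $\Delta<1$ and $2^{j-1}\le\Delta<2^j$, and obtain
\begin{equation}\label{eq:master}
\bw(n)\log z\le(z-1)S_K+2zT(n)1_{\{K<1\}}+4\sum_{j\ge1,\ 2^j>K}\log(1+z2^{j-1})\,T(n/2^j).
\end{equation}
Note also that $S_0\le T(n)$, because $\Ex\,\omega(G(\nu))\le|\nu|\le T(n)$ when $\cE(\nu)=0$.

For (i), use Lemma~\ref{lem:turan}, and take $K=0$ and $z=2$ in \eqref{eq:master}.

For (ii), take $K=0$ and $z=\log n$. Each term of the sum with $2^j\le n$ is $O(T(n)\log n)$. The remaining terms total $O(\log n)$, since $T(t)\le t$. As $T(n)\ge\frac12$, the right side of \eqref{eq:master} is $O(T(n)\log^2n)$.

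For (iii), let $g\in\{T,\bw\}$ grow regularly, with exponent $\alpha\le1$. We have $T\le g\le\bw$ at integers, $T(t)\le2T(\lfloor t\rfloor)$ for $t\ge1$, and $T(t)\le t^\alpha$ for $t<1$. Also $n^\alpha=O(g(n))$. It follows that $T(n/2^j)\le C'2^{-\alpha j}\bw(n)$ for all $j\ge0$. So for each $\eta>0$ there is a $J\ge1$, independent of $n$, with
\[
\sum_{j>J}(j+1)T(n/2^j)\le\eta\,\bw(n).
\]
With $\eta=1/16$, part (i) gives $\bw(n)\le16(J+1)^2T(n)$. With $\eta=\eps^2/4$, $z=1+\eps\le2$, and $K=2^J$, inequality \eqref{eq:master} gives
\[
\bigl(\log(1+\eps)-\eps^2\bigr)\bw(n)\le\eps S_K.
\]
Thus $S_K\ge(1-\frac32\eps)\bw(n)$. Lemma~\ref{lem:sets} now supplies the set $A$, after adjusting $\eps$ and $K$.
\end{proof}

\PowerLaw*

\begin{proof}
By Theorem~\ref{thm:DHM}, we may replace the clique number by $\bw(n)$. Put $\alpha=r/(r+1)$. The value $T(n)$ is within a factor of two of $\sup_s\min(ns,1/\rho_W(s))$, and $\rho_W$ is nondecreasing. Considering $s$ of order $n^{-1/(r+1)}$, we see that $T(n)=O(n^\alpha)$ if and only if $\rho_W(s)\ge cs^r$ for some $c>0$. Similarly, $T(n)=\Theta(n^\alpha)$ if and only if $\rho_W(s)=\Theta(s^r)$. Now (i) follows from Theorem~\ref{thm:turan}(i), and (ii) follows from Theorem~\ref{thm:turan}(iii).
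\end{proof}

\section{Finding half of the largest clique}\label{sec:half}

We prove Theorem~\ref{thm:half} in three steps. First, we turn a maximum clique into an admissible function, working on a set where $W$ is close to 1. Next, we turn an admissible function into an algorithm. Last, we find the required set in each case.

\subsection{From a clique to an admissible function}

We use $H(\cdot\mid\cdot)$ for conditional entropy, $I(\cdot\,;\cdot)$ for mutual information, and $\KL$ for relative entropy.

\begin{lemma}\label{lem:upper}
Let $0<\eps\le\frac14$, $0<\delta\le\frac1{16}$, and $n\ge2/\eps$. Suppose that $\lambda(A)>0$ and $V\le\delta$ on $A\times A$. Put $k=\Ex\,\omega(G[A])$ and $\Lambda=\log(en\lambda(A)/k)$. Then
\[
\Phi\ge(1-3\eps)\bigl(1-11\sqrt\delta\,\Lambda/\eps^2\bigr)k.
\]
\end{lemma}

\begin{proof}
Choose a maximum clique of $G[A]$ uniformly at random, and let $\sigma_i$ indicate whether it contains $i$. The pairs $Y_i=(x_i,\sigma_i)$ are exchangeable. Put $h=H(\sigma_1\mid x_1)$ and $\theta=\sqrt\delta$. By concavity,
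\[
nh\le n\lambda(A)H\bigl(k/(n\lambda(A))\bigr)\le k\Lambda .
\]

\smallskip
\noindent\emph{Step 1: conditioning.}
Let $a_t=I(Y_{t+1};Y_1,\dots,Y_t)$. Since the positions are independent, the chain rule gives
\[
\sum_{t=0}^{n-1}a_t=nh-H(\sigma_1,\dots,\sigma_n\mid x_1,\dots,x_n)\le nh.
\]
By exchangeability, $a_{t+1}-a_t=I(Y_{t+1};Y_{t+2}\mid Y_1,\dots,Y_t)\ge0$. As $\lceil\theta n\rceil\le n/2$, we get $a_{\lceil\theta n\rceil}\le2h$. So there is a $t\le\theta n$ such that, with $\cF$ generated by $Y_1,\dots,Y_t$,
\begin{equation}\label{eq:pin}
I(Y_{t+1};Y_{t+2}\mid\cF)\le\frac{2h}{\theta n}.
\end{equation}
Put $N=n-t$. Given $\cF$, let $w$ be the density of $x_{t+1}$, and let $f(x)$ be the probability that $\sigma_{t+1}=1$ when $x_{t+1}=x$. The random measure $\mu=Nwf\lambda$ is carried by $A$, and
\begin{equation}\label{eq:mass}
\Ex|\mu|=Nk/n\ge(1-\theta)k.
\end{equation}

The density $w$ is rarely much larger than 1. Indeed, independence of the positions gives
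\[
N\,\Ex\int(w\log w-w+1)\,d\lambda\le I(x_{t+1},\dots,x_n;\cF)\le H(\sigma_1,\dots,\sigma_t\mid x_1,\dots,x_t)\le th.
\]
The integrand is nonnegative, and is at least $\eps^2w/8$ where $w>1+\eps$. Hence
\begin{equation}\label{eq:w}
\Ex\,\mu\{w>1+\eps\}\le8\theta k\Lambda/\eps^2.
\end{equation}

\smallskip
\noindent\emph{Step 2: the first moment condition.}
Let $B\subseteq\Omega$ be a set chosen as a function of $\cF$, and let $J=\{i>t:\sigma_i=1,\ x_i\in B\}$. For $S\subseteq[n]$, write $e(S)=\sum_{\{i,j\}\subseteq S}V(x_i,x_j)$. Given all positions, $J$ equals $S$ with probability at most $e^{-e(S)}$, because $J$ is a clique. Therefore
\begin{equation}\label{eq:entropy}
\Ex\,e(J)\le H(J\mid x_1,\dots,x_n)\le th+\Ex\int_BL(f)\,d\mu .
\end{equation}
For the last inequality, we first reveal $\sigma_1,\dots,\sigma_t$, and then use that the indicator of $i\in J$ has entropy $\Ex\int_BH(f)w\,d\lambda$ given $x_i$ and $\cF$.

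For a lower bound on $\Ex\,e(J)$, let $P$ be the law of $(Y_{t+1},Y_{t+2})$ given $\cF$, and let $Q$ be the product of its marginals. For any function $g$ with values in $[0,\eps]$, the variational formula for relative entropy gives
\[
\Ex_Pg\ge-\log\Ex_Qe^{-g}-\KL(P\|Q)\ge(1-\eps)\Ex_Qg-\KL(P\|Q).
\]
Let $g((x,\sigma),(x',\sigma'))$ be $(\eps/\delta)V(x,x')$ if $\sigma=\sigma'=1$ and $x,x'\in A\cap B$, and $0$ otherwise. Multiply by $\binom N2\delta/\eps$, take expectations, and use \eqref{eq:pin} and $(N-1)/N\ge1-\eps$. This gives
\[
\Ex\,e(J)\ge\frac{1-2\eps}2\,\Ex\,\cV(\mu_B)-\frac{\theta nh}\eps.
\]
Define
\[
\psi(B)=\frac{1-2\eps}2\cV(\mu_B)-\int_BL(f)\,d\mu .
\]
Together with \eqref{eq:entropy}, the last bound shows that $\Ex\,\psi(B)\le2\theta k\Lambda/\eps$. We may take $B$ to be the maximizer of $\psi$ in any finite family of sets. Since $\psi$ is continuous on the separable measure algebra of $\lambda$, monotone convergence gives
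\begin{equation}\label{eq:psi}
\Ex\sup_B\psi(B)\le2\theta k\Lambda/\eps.
\end{equation}

\smallskip
\noindent\emph{Step 3: removing the violations.}
By \eqref{eq:mass}, \eqref{eq:w}, and \eqref{eq:psi}, we may fix an outcome of $\cF$ for which
\[
|\mu|-\mu\{w>1+\eps\}-\eps^{-1}\sup_B\psi(B)\ge(1-11\theta\Lambda/\eps^2)k.
\]
Call $B$ \emph{bad} if $\psi(B)>\eps\mu(B)$. Bad sets have positive measure, so a maximal disjoint family of them is countable. Let $B_0$ be its union. Since $V\ge0$, the function $\psi$ is superadditive on disjoint sets, and so $\eps\mu(B_0)\le\psi(B_0)$. Thus the set $R=\{w\le1+\eps\}\setminus B_0$ has $\mu(R)\ge(1-11\theta\Lambda/\eps^2)k$, and it contains no bad set.

Put $f'=(1-3\eps)(N/n)wf1_R$ and $\mu'=nf'\lambda=(1-3\eps)\mu_R$. Then $f'\le(1-2\eps)f$, so \eqref{eq:L} gives $L(f')\ge L(f)+\eps$ wherever $f'>0$. For $B\subseteq R$,
\[
\tfrac12\cV(\mu'_B)\le(1-3\eps)\,\tfrac{1-2\eps}2\cV(\mu_B)\le(1-3\eps)\int_B(L(f)+\eps)\,d\mu\le\int_BL(f')\,d\mu'.
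\]
Hence $f'$ is admissible, and $\Phi\ge|\mu'|$.
\end{proof}

\subsection{From an admissible function to an algorithm}

If the vertices already chosen have total $V$-weight $D$ towards $x$, then a vertex at $x$ extends the clique with probability $e^{-D}$. So each vertex that we add at $x$ costs $e^D$ trials. We will order the trials so that the supply of vertices at every position is sufficient.

\begin{lemma}\label{lem:greedy}
For each $n$, let $f$ be admissible and put $\mu=nf\lambda$. Suppose that $V(x,y)\le\delta$ and $L(f(x))\ge L_0\ge0$ whenever $f(x),f(y)>0$. If $|\mu|\to\infty$ and $\delta/(1+L_0)\to0$, then a one-pass algorithm a.a.s.\ finds a clique of size at least $(\frac12-o(1))|\mu|$.
\end{lemma}

\begin{proof}
We discard all positions with $f=0$. Write $L(x)$ for $L(f(x))$, and put $\beta=\log(3/e)>0$.

\smallskip
\noindent\emph{Step 1: the order.}
Start with $t_0\equiv1$. Given $t_m\colon\Omega\to\{0,\frac12,1\}$, obtain $t_{m+1}$ by subtracting $\frac12$ at every $x$ for which $t_m(x)>0$ and
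\begin{equation}\label{eq:peel}
\int V(x,y)t_m(y)\,d\mu(y)\le\frac{2L(x)+\beta}{2-t_m(x)}.
\end{equation}
Let $t=\lim t_m$ and $B=\{t>0\}$. For $x\in B$, inequality \eqref{eq:peel} fails for all large $m$. Pass to the limit, integrate over $B$, and use the symmetry of $V$. We obtain
\begin{align*}
\int_B(2L+\beta)\,d\mu&\le\iint_{B\times B}V(x,y)\,(2-t(x))\,t(y)\,d\mu^2\\
&=\iint_{B\times B}V(x,y)\bigl[1-(1-t(x))(1-t(y))\bigr]\,d\mu^2\le\cV(\mu_B)\le2\int_BL\,d\mu .
\end{align*}
The last integral is at most $n\log2$, so $\mu(B)=0$.

For almost every $x$ and each $\ell\in\{1,2\}$, we can therefore define $\tau(x,\ell)$ as the last $m$ with $t_m(x)=\ell/2$. Exactly $2t_m(y)$ values of $\ell$ satisfy $\tau(y,\ell)\ge m$. Put
\[
D_1=\tfrac23L+\beta,\qquad D_2=L+\beta.
\]
Then \eqref{eq:peel}, taken at $m=\tau(x,\ell)$, implies
\begin{equation}\label{eq:back}
\frac12\sum_{\ell'=1}^2\int V(x,y)\,1_{\{\tau(y,\ell')\ge\tau(x,\ell)\}}\,d\mu(y)\le2D_\ell(x).
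\end{equation}

\smallskip
\noindent\emph{Step 2: the supply of vertices.}
Fix $\eps\in(0,1)$ and put $\pi_\ell=\frac{1-\eps}4fe^{D_\ell}$. We claim that $\pi_1+\pi_2\le1$. Let $q=fe^L$, so that $q\le e^{1-f/2}$ by \eqref{eq:L}. The inequality of arithmetic and geometric means, applied to $4f$, $q/2$, and $q/2$, gives $f^{1/3}q^{2/3}\le(4f+q)/3$. Therefore
\[
\pi_1+\pi_2\le\frac3{4e}\bigl(f^{1/3}q^{2/3}+q\bigr)\le\frac{f+q}e\le\frac{f+e^{1-f/2}}e\le1.
\]
The last step follows from convexity in $f$, since $1+\sqrt e<e$.

\smallskip
\noindent\emph{Step 3: the algorithm.}
Independently give each vertex $i$ the label $\ell_i=\ell$ with probability $\pi_\ell(x_i)$, and discard it with the remaining probability. For a labeled vertex, write $\tau_i=\tau(x_i,\ell_i)$ and $b_i=D_{\ell_i}(x_i)$. Visit the labeled vertices in order of decreasing $\tau_i$, breaking ties by index. On reaching $i$ with current clique $Q$, compute $p_i=\prod_{j\in Q}W(x_i,x_j)$. If $p_i\ge e^{-b_i}$ and $i$ is adjacent to all of $Q$, add $i$ with probability $e^{-b_i}/p_i$. In all other cases reject it.

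The edges between $i$ and $Q$ have not been examined earlier. So when $p_i\ge e^{-b_i}$, the vertex is added with conditional probability exactly $e^{-b_i}$. When $p_i<e^{-b_i}$, we toss an auxiliary coin with success probability $e^{-b_i}$, for the analysis only. Let $S$ consist of the vertices that were added or whose auxiliary coin succeeded. Given the positions and labels, the events $i\in S$ are independent and have probabilities $e^{-b_i}$. Hence the triples $(x_i,\ell_i,1_{\{i\in S\}})$ are independent and identically distributed, and the vertices of $S$ with each label have intensity measure $\frac{1-\eps}4\mu$. In particular, a.a.s.\ $|S|=(\frac{1-\eps}2+o(1))|\mu|$.

If $i\in S$ was not added, then
\[
R_i:=\sum_{j\in S\setminus\{i\},\ \tau_j\ge\tau_i}V(x_i,x_j)>b_i.
\]
Given the triple of $i$, the sum $R_i$ has independent terms in $[0,\delta]$, and by \eqref{eq:back} its mean is at most $(1-\eps)b_i$. By Chebyshev's inequality, it exceeds $b_i$ with probability at most
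\[
\frac{\delta}{\eps^2b_i}\le\frac{\delta}{\eps^2\beta(1+L_0)}=o(1).
\]
By Markov's inequality, a.a.s.\ all but $o(|\mu|)$ vertices of $S$ are added. To finish, let $\eps\to0$ slowly.
\end{proof}

\subsection{Completing the proof}

\Half*

\begin{proof}
\emph{Case (d).} Take $\delta>0$ with $\sup V\le\delta=o(1/\log^2n)$. Lemma~\ref{lem:turan} gives $\bw(n)\to\infty$. Lemma~\ref{lem:upper}, with $A=\Omega$, gives $\Phi\ge(1-o(1))\bw(n)$. Now apply Lemma~\ref{lem:conc} for the upper bound and Lemma~\ref{lem:greedy} for the algorithm.

\smallskip
\emph{Cases (a) and (b).} In both cases $\bw(n)\ge n^c$ for some $c>0$ and all large $n$. In (b) this follows from regular growth. In (a), if the H\"older exponent is $\alpha$, it follows from Lemma~\ref{lem:turan} with $A$ a ball of radius $n^{-1/(d+\alpha)}$ about $a$.

Divide $[0,1]^d$ into $M=\Theta(n^{c/3})$ congruent cubes, and put $m=\lceil n^{c/3}\rceil$. Call a pair of cubes $C,C'$, possibly equal, \emph{good} if $\sup_{C\times C'}W\ge1-n^{-c/4}$. Call a union of cubes \emph{flat} if all pairs of its cubes are good. By uniform continuity, there is a sequence $\delta_n\to0$ with $V\le\delta_n$ on $F\times F$ for every flat $F$. In case (a), we may take $\delta_n$ to be a negative power of $n$.

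The expected number of copies of $K_{m,m}$ whose two sides lie in a pair of cubes that is not good is at most $n^{2m}\exp(-m^2n^{-c/4})=o(1)$. So a.a.s.\ the following holds for every clique: the cubes containing at least $2m$ of its vertices form a flat set. This flat set misses at most $2mM=o(\bw(n))$ vertices of the clique.

Fix a small $\eps>0$. In case (a), let $A_0=\Omega$. In case (b), let $A_0$ be the set from Theorem~\ref{thm:turan}(iii), and note that $n\lambda(A_0)\le(1+K)T(n)\le(1+K)\bw(n)$. There are at most $2^M$ flat sets, and $M=o(\bw(n))$. By Lemma~\ref{lem:conc} and a union bound, a.a.s.\ $\omega(G[A_0])$ and all of the numbers $\omega(G[A_0\cap F])$, for $F$ flat, are within $\eps\bw(n)$ of their means. It follows that for large $n$ some flat $F$ satisfies
\[
\Ex\,\omega(G[A_0\cap F])\ge(1-4\eps)\bw(n).
\]
Apply Lemma~\ref{lem:upper} to $A=A_0\cap F$. We have $\Lambda\le\log(en)$ in case (a), and $\Lambda$ is bounded in case (b). Either way $\sqrt{\delta_n}\,\Lambda\to0$. Since $\eps$ was arbitrary, $\Phi\ge(1-o(1))\bw(n)$, and the upper bound follows.

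For the algorithm, choose an admissible $f$ such that $\mu=nf\lambda$ has mass $(1-o(1))\Phi$. Let $F$ be the union of the cubes of $\mu$-measure at least $2m$, so that $\mu(F)=(1-o(1))\Phi$. Given cubes $C,C'\subseteq F$, choose disjoint sets $B\subseteq C$ and $B'\subseteq C'$, each of $\mu$-measure $m$. Applying \eqref{eq:crude} to $B\cup B'$ gives
\[
\inf_{C\times C'}V\le\frac{2\log(en)}m<n^{-c/4}.
\]
Hence $F$ is flat, and Lemma~\ref{lem:greedy} applies to $f1_F$.

\smallskip
\emph{Case (c).} Put $v=2/\kappa(W)>0$, and write $Vh(x)=\int V(x,y)h(y)\,d\lambda(y)$. By \eqref{eq:crude} with $B=\Omega$, we have $\Phi\le(\kappa(W)+o(1))\log n$. In view of Theorem~\ref{thm:DHM}, it suffices to find admissible functions of this mass to which Lemma~\ref{lem:greedy} applies.

Fix $\eps,\eta\in(0,1)$, and choose a bounded probability density $h$ with $\int h\,Vh\,d\lambda\le v+\eta^2$. Let $B=\{Vh>(1+\eps)v\}$ and $b=\int_Bh\,d\lambda$. Applying the definition of $v$ to $h-\eta h1_B$ gives
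\[
v(1-\eta b)^2\le v+\eta^2-2\eta(1+\eps)vb+\eta^2\sup V.
\]
Thus $2\eps vb\le\eta(1+\sup V)$, and $b\le\eps$ if $\eta$ is small enough. Put
\[
f=\frac{2(1-\eps)\log n}{vn}\,h1_{\Omega\setminus B}.
\]
For large $n$, wherever $f>0$ we have
\[
\tfrac n2Vf\le(1-\eps^2)\log n\le\log(1/f)\le L(f).
\]
So $f$ is admissible, and $n\int f\,d\lambda\ge(1-\eps)^2\kappa(W)\log n$. Lemma~\ref{lem:greedy} applies with $\delta=\sup V$ and $L_0=(1-\eps^2)\log n$. Now let $\eps\to0$.
\end{proof}

If $W$ is continuous, positive, and less than 1 on the diagonal, then $[0,1]^d$ splits into finitely many cubes $C$ with $V$ bounded away from 0 on each $C\times C$. This implies $\kappa(W)<\infty$, so cases (a) and (c) do cover all positive H\"older graphons.

\section{Smooth graphons and other examples}\label{sec:examples}

Theorem~\ref{thm:power} reduces the order of the clique number to a deterministic inequality. We first verify this inequality for smooth graphons, where the set on which $W=1$ may be infinite.

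\begin{corollary}\label{cor:smooth}
Let $r\ge1$ be an integer and let $W\colon[0,1]^2\to[0,1]$ be a $C^r$ graphon. Suppose that at every diagonal point some partial derivative of $1-W$ of order between $0$ and $r$ is nonzero, and that at some diagonal point all those of order less than $r$ vanish. Then a.a.s.\ $\omega(\GG(n,W))=\Theta(n^{r/(r+1)})$.
\end{corollary}

\begin{proof}
Intervals containing the distinguished point give $\rho_W(s)=O(s^r)$ by Taylor's theorem.

For the other direction, use compactness to split $[0,1]$ into finitely many intervals $J$ such that, on each square $J\times J$, some derivative $\partial_x^i\partial_y^j(1-W)$ with $i+j\le r$ is bounded away from zero. Given $A$, one of the sets $A'=A\cap J$ holds a fixed fraction of its measure. So it suffices to prove $\rho(A')\ge c\lambda(A')^r$.

Cut $A'$ into $2r+1$ consecutive parts of equal measure. For $0\le p\le r$, choose $u_p$ and $v_p$ independently and uniformly from part number $2p+1$. The points $u_p$ are at least $\lambda(A')/(2r+1)$ apart, and so are the points $v_p$. The divided difference of $1-W$ on the grid $\{u_0,\dots,u_i\}\times\{v_0,\dots,v_j\}$ equals a value of $\partial_x^i\partial_y^j(1-W)/(i!j!)$ on $J\times J$. Its coefficients are $O(\lambda(A')^{-r})$. Hence
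\[
\sum_{p,q}(1-W(u_p,v_q))\ge c\lambda(A')^r .
\]
The left side has expectation at most $(2r+1)^2\rho(A')$.
\end{proof}

The next two examples were left open in \cite{Mc}, where the first was estimated as $n^{1/2+o(1)}$.

\begin{example}
If $W(x,y)=1-|x-y|$, then a.a.s.\ $\omega(\GG(n,W))=\Theta(\sqrt n)$.
\end{example}

Indeed, an interval of length $s$ has $\rho\le s$. For any set $A$ and point $x$, at least half of $A$ lies at distance at least $\lambda(A)/4$ from $x$, so $\rho(A)\ge\lambda(A)/8$.

\begin{example}
If $W(x,y)=(1-g(x))(1-g(y))$ with $g(x)=x\sin^2(1/x)$, then a.a.s.\ $\omega(\GG(n,W))=\Theta(n^{2/3})$.
\end{example}

Here $g(x)\le1-W(x,y)\le g(x)+g(y)$. Intervals about $1/\pi$ give $\rho_W(s)=O(s^2)$. Substituting $u=1/x$ shows that $\lambda\{g\le t\}=O(\sum_{k\ge1}k^{-2}\sqrt{kt})=O(\sqrt t)$. So $g\ge c\lambda(A)^2$ on half of any set $A$, and $\rho_W(s)=\Theta(s^2)$.

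Our last example has a graphon that takes only the values 0 and 1.

\begin{corollary}
Let $\pi$ be a probability measure on the plane that gives every line measure zero. Draw $n$ segments whose $2n$ endpoints are independent with law $\pi$. The largest number of pairwise disjoint segments among them is a.a.s.\ $\Theta(\sqrt n)$.
\end{corollary}

\begin{proof}
Let $\lambda=\pi^2$, and let $W$ indicate that two segments are disjoint. Cut the plane into $m$ vertical strips of equal measure. The set $A$ of segments contained in a single strip has $\lambda(A)=1/m$ and $\rho(A)\le1/m$. So $\rho_W(s)=O(s)$.

The reverse inequality is the usual sampling proof of the crossing lemma. At the cost of a constant factor, we may assume that $A$ is invariant under exchanging endpoints. Let $s=\lambda(A)$, sample $N=\lceil13/s\rceil$ points from $\pi$, and draw the segments between them that belong to $A$. The expected number of segments is at least $6N$. A planar graph on $N$ vertices has at most $3N$ edges, so the expected number of crossings is at least $3N$. This expectation equals $3\binom N4s^2\rho(A)$, and hence $\rho(A)\ge cs$.
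\end{proof}

\appendix
\section{The largest gap in the Tur\'an bound}

We show that Theorem~\ref{thm:turan}(ii) cannot be improved, and that $\Phi_W$ does not give the clique number for all graphons, even those bounded away from 0. The construction samples from an orthogonality graph over $\mathbb F_2$, as in the Ramsey constructions of Conlon and Ferber \cite{CF}.

\begin{proposition}\label{prop:sharp}
For $n=2^m$ there are graphons $W=W_n$ with values in $\{\frac12,1\}$ such that $T_W(n)\le4$ and $\Phi_W(n)=O(\log n)$, but a.a.s.\ $\omega(\GG(n,W))\ge c\log^2n/\log\log n$ for an absolute constant $c>0$.
\end{proposition}

\begin{proof}
Split $\Omega$ into $n^2$ parts of equal measure, indexed by $\mathbb F_2^m\times\mathbb F_2^m$, and identify each position with its index. Let $\langle(u,v),(u',v')\rangle=u\cdot v'+u'\cdot v$. Set $W=1$ where this form vanishes and $W=\frac12$ elsewhere.

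The matrix with entries $(-1)^{\langle x,y\rangle}$ is a Hadamard matrix, of operator norm $n$. A measure $\nu\le n\lambda$ gives each part a mass $\nu_x\le1/n$, so
\[
4\cE(\nu)\ge|\nu|^2-n\sum_x\nu_x^2\ge|\nu|^2-|\nu|.
\]
By \eqref{eq:T}, $T(n)\le4$. Since $\cV\ge\cE$, inequality \eqref{eq:crude} gives $\Phi=O(\log n)$.

Let $k=\lfloor m^2/(20\log_2m)\rfloor$. For a symmetric matrix $M$ over $\mathbb F_2$, the set $U_M=\{(u,Mu):u\in\mathbb F_2^m\}$ has measure $1/n$, and $W=1$ on $U_M\times U_M$. Choose $M$ uniformly, and choose a $k$-set $S\subseteq[n]$ uniformly. Define
\[
X=n^k\Pr_{M,S}[x_i\in U_M\text{ for all }i\in S].
\]
Then $\Ex X=1$, and $X>0$ implies that $G$ has a $k$-clique. With an independent copy $(M',S')$ and $r=\dim\ker(M+M')$, we have
\[
\Ex X^2=\Ex\,2^{r|S\cap S'|}\le\Ex\,(1+k2^r/n)^k .
\]
When $r<m/2$, the last power is $1+o(1)$. In all cases it is at most $(1+k)^k\le2^{m^2/10}$. For $j=\lceil m/2\rceil$, there are at most $4\cdot2^{j(m-j)}$ subspaces of dimension $j$, and each lies in $\ker(M+M')$ with probability $2^{-j(m-j)-j(j+1)/2}$. Hence $\Pr[r\ge m/2]\le4\cdot2^{-m^2/8}$. It follows that $\Ex X^2=1+o(1)$, and so $X>0$ a.a.s.
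\end{proof}

\end{document}
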